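\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Op}{{\mathcal{O}p}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\wtd}{\widetilde}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Holonomic approximation with prescribed cusps]{One zig-zag suffices: holonomic approximation with prescribed cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Eliashberg and N. Mishachev (for $r=1$) and \'A. del Pino and L. Toussaint (for all $r$) showed that a homotopy of the $r$-jet of a submanifold can be followed by a homotopy of singular submanifolds. The number of singularities they use grows with the accuracy, and new ones are born along the way. We prove that, for a closed connected submanifold of dimension at least two, a single zig-zag is enough. Once it is present, the approximating homotopy can be taken to be an ambient isotopy.

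We then give a necessary and sufficient condition for the approximation to be possible with a cusp locus prescribed up to isotopy. In particular, we find the least number of components that the cusp locus can have. Both results come from a parametric and relative $h$-principle for cuspidal embeddings with a loose chart.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Wrinkled embeddings}

Fix an integer $r \geq 1$ and a closed connected submanifold $X \subset Y$ of dimension $n$ and codimension $\ell \geq 1$. The $r$-jets of $X$ form a map $j^rX: X \to J^r(Y,n)$ into the space of $r$-jets of $n$-dimensional submanifolds. An \emph{$r$-jet homotopy} deforms these jets and keeps their base points fixed. For $r=1$ it is a rotation of the tangent planes.

One would like to follow such a homotopy, up to a small error, by moving $X$ itself. Smooth embeddings cannot do this, but embeddings with cusps can. For $r=1$ this is the wrinkled embeddings theorem of Eliashberg and Mishachev \cite{EM09}, whose non-parametric form goes back to Spring \cite{Sp}. Del Pino and Toussaint \cite[Theorem 1.1]{dPT} proved it for every $r$. Their singularities are \emph{zig-zags}: pairs of parallel spheres of cusps, across which the submanifold has the shape of the letter Z.

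In these constructions the singular locus is an output of the proof. It has many components, their number grows as the error decreases, and they are born inside one another as the homotopy proceeds. The goal of this paper is to decide how much of this is necessary.

\subsection{One zig-zag}

We call a smooth injective map $f: X \to Y$ a \emph{cuspidal embedding} if its only singularities are cusps $(\wtd x,t) \mapsto (\wtd x,t^2,t^{2r+1},0)$. Its lift $j^rf$ is then a smooth embedding tangent to the Cartan distribution. Our first result reads:

\begin{theorem}\label{thm:one}
Suppose $n \geq 2$. Let $(F_s)_{s \in [0,1]}$ be an $r$-jet homotopy of $X$ and let $\eps>0$. Then there are:
\begin{itemize}
\item a cuspidal embedding $f$, obtained from the inclusion by inserting a single zig-zag in an arbitrarily small ball,
\item diffeotopies $\Phi_s$ of $Y$ and $\psi_s$ of $X$,
\end{itemize}
such that $|j^r(\Phi_s \circ f \circ \psi_s^{-1}) - F_s|_{C^0} < \eps$ for all $s$. One zig-zag is also enough in the parametric and relative settings.
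\end{theorem}

The last sentence is made precise in Theorem \ref{thm:oneParam}. To start from the inclusion itself one needs exactly one birth, instead of the many in \cite{dPT}. After that birth, both the maps and their lifts stay embedded, for all $r$ and $\ell$. In \cite{dPT} the lifts become singular at every birth when $r$ is odd, and the surgery that repairs this either does not apply or creates self-intersections of the maps when $\ell=1$.

\subsection{Prescribing the cusp locus}

It is natural to ask next which other cusp loci would do. Let $S \subset X$ be a non-empty closed hypersurface, and let $e$ be a nowhere vanishing section along $S$ of the normal bundle $\nu(X)$. Pinching $X$ along $S$ into a small spike in the direction of $e$ produces a cuspidal embedding $f_{S,e}$ with cusp locus $S$. Its tangent planes agree with $TX$ away from $S$ and make half a turn across $S$. We denote this plane field along $X$ by $G_{S,e}$; see Subsection \ref{ssec:crease}.

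\begin{theorem}\label{thm:prescribed}
Suppose $n \geq 2$ and let $F$ be a section of $J^r(Y,n)$ along $X$. The following are equivalent:
\begin{itemize}
\item[(a)] For every $\eps>0$ there is a cuspidal embedding $f$ with $|j^rf-F|_{C^0}<\eps$ that is isotopic to $f_{S,e}$ through maps $\eps$-close to the inclusion.
\item[(b)] The plane field underlying $F$ is homotopic to $G_{S,e}$ and, if $\ell=1$, the section $e$ does not extend to a nowhere vanishing section of $\nu(X)$.
\end{itemize}
\end{theorem}

In codimension at least two the only obstruction is thus homotopical. For a two-sided hypersurface there is exactly one more: the cusps must point to both sides. This lets us compute the optimal bound in all cases.

\begin{corollary}\label{cor:count}
Let $F$ be a section of $J^r(Y,n)$ along $X$ that is homotopic to $j^rX$ but different from it. Let $m$ be the least number such that $F$ is a uniform limit of lifts of cuspidal embeddings whose cusp loci have at most $m$ components. Then:
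\begin{itemize}
\item $m=\infty$ if $n=1$.
\item $m=2$ if $n \geq 2$ and $X$ is a two-sided hypersurface or an orientable surface.
\item $m=1$ in all other cases.
\end{itemize}
\end{corollary}

\subsection{Holonomic approximation for multi-sections}

If $Y \to X$ is a fibre bundle, the jets of sections form an open subset $J^r(Y) \subset J^r(Y,n)$. A cuspidal embedding whose lift lies in it is a multi-section in the sense of \cite{dPT}. We obtain the following sharpening of \cite[Theorem 1.2]{dPT}.

\begin{corollary}\label{cor:multi}
Let $Y \to X$ be a fibre bundle over a closed connected manifold of dimension at least two. Every formal section $\sigma: X \to J^r(Y)$ is a uniform limit of lifts of multi-sections that are isotopic to a section with a single zig-zag.
\end{corollary}

In particular, an open differential relation over $X$ that has a formal solution has a multi-valued solution whose only singularities are two spheres of cusps.

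\subsection{Related work}

The idea that one zig-zag can absorb all other singularities is not new. It underlies Eliashberg's theorem on equidimensional maps with prescribed folds \cite{El70} and its parametric version by Eliashberg and Mishachev \cite{EM12}. The latter also moves zig-zags through folds, and our Proposition \ref{prop:crossing} is an embedded version of that step. The notion of loose chart is modelled on Murphy's \cite{Mur}; see \cite{Nak} for the use of small loose charts in approximation. Singularities of Lagrangian and Legendrian fronts were simplified by Entov \cite{En} and \'Alvarez-Gavela \cite{AG}. These results do not control higher jets, nor do they keep the front embedded. To our knowledge, Theorems \ref{thm:one} and \ref{thm:prescribed} are new already for $r=1$.

From \cite{EM09} and \cite{dPT} we take the reduction to graphical homotopies and the treatment of the cusp locus. From \cite{dPT} we also take the reduction to top-dimensional cells, the trick of pushing two sections apart, and the use of a staircase to interpolate between them. The main new ingredient is a staircase built from a single step (Proposition \ref{prop:staircase}). Like the goffering in \cite{EM09}, it is assembled from pieces supported over discs.

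\subsection{Organisation of the paper}

Section \ref{sec:prelim} fixes notation and recalls classical holonomic approximation, which is the only $h$-principle we quote. Section \ref{sec:loose} defines loose charts and explains how to move them. The staircase is built in Section \ref{sec:staircase}. The $h$-principle for loose cuspidal embeddings is proven in Section \ref{sec:hPrinciple}. We deduce Theorem \ref{thm:one} in Section \ref{sec:one}, and Theorem \ref{thm:prescribed} in Section \ref{sec:prescribed}.

\section{Jets and cuspidal embeddings}\label{sec:prelim}

Throughout, $X$ is closed and connected. Parameter spaces $K$ are compact manifolds, possibly with corners. We write $\Op(A)$ for an unspecified neighbourhood of $A$. We fix metrics on $Y$ and $J^r(Y,n)$ for which the projection $J^r(Y,n) \to Y$ does not increase distances.

\subsection{Formal lifts}

A \textbf{formal lift} of $f: X \to Y$ is a map $X \to J^r(Y,n)$ covering $f$. It has an underlying field of $n$-planes, and the space of formal lifts with a given plane field is contractible.

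The bundle $J^r(Y,n) \to Y$ is associated to the bundle of $r$-frames of $Y$. A connection on the latter carries jets along short geodesics. We can therefore \textbf{transport} a formal lift $F$ of $f$ to any $C^0$-close map $f'$, and the result tends to $F$ as $f'$ tends to $f$.

\begin{lemma}\label{lem:glue}
Let $F$ be a formal lift of $f$ and let $A \subset X$ be closed. Let $F'$ be a formal lift of $f'$, where $f'$ is sufficiently close to $f$ and $F'|_A$ is sufficiently close to $F|_A$. Then $f'$ has a formal lift that is close to $F$ everywhere, and agrees with $F'$ over $\Op(A)$ and wherever $F'=F$. The same holds for families.
\end{lemma}
\begin{proof}
Interpolate, very near $A$, between $F'$ and the transport of $F$.
\end{proof}

\subsection{Cuspidal embeddings}

\begin{definition}
A smooth injective map $f: X \to Y$ is a \textbf{cuspidal embedding} if, around each point, it is either an immersion or is given in suitable coordinates by
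\begin{equation}\label{eq:cusp}
(\wtd x,t) \mapsto (\wtd x,\; x_n=t^2,\; y_1=t^{2r+1},\; 0,\dots,0).
\end{equation}
Its singular points form the \textbf{cusp locus} $\Sigma(f)$; the other points are \textbf{regular}. In a \textbf{family} $(f_k)_{k \in K}$ we require that these coordinates can be chosen, locally, to depend smoothly on $k$. An \textbf{isotopy} is a family over an interval.
\end{definition}

In \eqref{eq:cusp}, the $r$-th derivative of $y_1$ with respect to $x_n$ is a non-zero multiple of $t$. The $r$-jets of the regular part thus extend to a smooth embedding $j^rf: X \to J^r(Y,n)$. In particular $f$ has a tangent plane at every point, and its image determines it up to reparametrisation. An \textbf{$r$-jet homotopy} of $f$ is a homotopy of formal lifts of $f$ starting at $j^rf$.

\begin{lemma}\label{lem:extension}
Any isotopy of families has the form $f_{k,s} = \Phi_{k,s} \circ f_{k,0} \circ \psi_{k,s}^{-1}$, for families of diffeotopies of $Y$ and $X$. Any family over a cube has the form $f_k = \Phi_k \circ f \circ \psi_k^{-1}$.
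\end{lemma}
\begin{proof}
Locally, the normal forms provide vector fields $V$ on $Y$ and $v$ on $X$ with $\partial_s f = V \circ f - df(v)$. This equation survives patching by a partition of unity on $Y$ and its pullback to $X$. Now integrate. Over a cube, argue one coordinate at a time.
\end{proof}

The local choices are free. We may take $V$ and $v$ to vanish where nothing moves, take $v=0$ near a closed set without cusps, and make given families of disjoint charts constant. We call the second statement \textbf{trivialising} the family. An isotopy is \textbf{supported} in $O \subset Y$ if $\Phi$ and $\psi$ can be chosen with supports in $O$ and in its preimage.

\subsection{Relations}

A \textbf{relation} is an open set $U \subset X \times J^r(Y,n)$. A formal lift $F$ \textbf{lies in} $U$ if $(p,F(p)) \in U$ for all $p$, and $f$ \textbf{solves} $U$ if $j^rf$ lies in $U$. For families, we require $\bigcup_k \{k\} \times U_k$ to be open; then $\bigcap_k U_k$ is a relation too. When we trivialise a family, we pull back the relations and the formal data without changing notation.

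\begin{remark}\label{rem:cutoff}
Suppose that an isotopy $f_{k,s}$ ends at a family of solutions, and consists of solutions for $k$ in a neighbourhood of a closed set $K_0$. Let $\theta: K \to [0,1]$ vanish near $K_0$ and equal $1$ outside that neighbourhood. Then $f_{k,\theta(k)s}$ also ends at a family of solutions, and it is stationary near $K_0$. \hfill$\triangle$
\end{remark}

\subsection{Holonomic approximation}

We use the theorem of Eliashberg and Mishachev \cite[Theorem 3.1.2]{EM02} in the following form.

\begin{theorem}\label{thm:HA}
Let $E \to M$ be a vector bundle, $\Pi \subset M$ a compact polyhedron of positive codimension, $K$ a cube, and $K_0 \subset K$ a closed set. Let $(\sigma_k)_{k \in K}$ be sections of $J^r(E)$ with zero $0$-jet, that vanish outside a compact set $L$ and for $k \in \Op(K_0)$. For every $\eps>0$ there are diffeotopies $\rho_{k,s}$ of $M$ and sections $u_k$ of $E$ such that:
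\begin{itemize}
\item $\rho_{k,s}$ and $u_k$ are $\eps$-small in $C^0$. They are trivial outside the $\eps$-neighbourhood of $L \cap \Pi$ and for $k \in \Op(K_0)$.
\item $|j^ru_k - \sigma_k| < \eps$ over $\Op(\rho_{k,1}(\Pi))$.
\end{itemize}
\end{theorem}

In \cite{EM02}, $u_k$ is only defined near $\rho_{k,1}(\Pi)$, and we extend it with a cut-off. To obtain triviality near an arbitrary $K_0$, first cut off $u_k$, and then the diffeotopy, in the region of parameters where $\sigma_k=0$. Given a metric connection on $E$, the theorem provides the diffeotopy
\begin{equation}\label{eq:Psi}
\Psi_{k,s}(x,y) := \big(\rho_{k,s}(x),\; \mathsf{P}y + s\,u_k(\rho_{k,s}(x))\big),
\end{equation}
where $\mathsf P$ is parallel transport along the short geodesic from $x$ to $\rho_{k,s}(x)$. It is fibrewise affine, and $\Psi_{k,1}$ takes the zero section to the graph of $u_k$.

\section{Loose charts}\label{sec:loose}

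In this section and the next, $n \geq 2$. We define loose charts and show how to multiply them, how to draw fingers out of them, and how to move them through cusps.

\subsection{Flattening}\label{ssec:flat}

Our charts of $Y$ have coordinates $(x,y)$, with $x$ in an $n$-dimensional base and $y \in \R^\ell$. A cuspidal embedding $w=(\varphi,h)$ is \textbf{horizontal} if its tangent planes are transverse to the fibres. Its lift then consists of jets of $\R^\ell$-valued functions on the base. Given a function $m$ on the base, we write $m \cdot w := (\varphi,(m \circ \varphi)h)$. The lift of $m \cdot w$ is given by the Leibniz rule, and makes sense even where $m$ vanishes. We view hypersurfaces of $(\text{base}) \times \R$ in a chart by identifying $\R$ with the $y_1$-axis.

We will repeatedly use the following observation. If $w_s=(\varphi_s,h_s)$ is a compactly supported isotopy of horizontal maps, then the lifts of $\eta \cdot w_s$ converge uniformly, as $\eta \to 0$, to the zero jets at $\varphi_s$. In a region where our embedding has the form $\eta \cdot w$, we may therefore deform $w$ by any horizontal isotopy, as long as $\eta$ is chosen last.

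\subsection{Steps and loose charts}

\begin{definition}
A \textbf{step} is a horizontal cuspidal curve $c=(c_1,c_2): \R \to \R \times (-2,2)$ such that:
\begin{itemize}
\item $c(t)=(t,0)$ for $t \leq -1$, $c(t)=(t,1)$ for $t \geq 1$, and $|c_1(t)| \leq 1$ for $|t| \leq 1$.
\item $c$ meets the line $\{y=1/2\}$ exactly once, transversely, at a point where $c_1'<0$.
\end{itemize}
A \textbf{zig-zag} is a step with exactly two cusps.
\end{definition}

Suppose that a horizontal arc crosses a rectangle from one vertical side to the other. Suppose also that it meets some graph exactly once, transversely, and while running backwards. Then it becomes a step after a fibre-preserving change of coordinates. Steps with more than two cusps will appear in Proposition \ref{prop:crossing}.

Let $\varrho$ be a function on the base with no critical values in $[-1,1]$. We write
\[ w[\varrho] := \{(x,y) \mid (\varrho(x),y) \in c(\R)\}. \]
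This horizontal hypersurface has height $0$ over $\{\varrho \leq -1\}$, height $1$ over $\{\varrho \geq 1\}$, and a copy of $c$ in between. If $\varrho=0$ is a sphere and $c$ is a zig-zag, replacing the zero section by $\eta \cdot w[\varrho]$ is what we call \textbf{inserting a zig-zag}.

Set $B=[-3,3]^n$ and $B'=[-2,2]^n$. Fix a function $\beta: B \to [0,1]$, supported in the interior and equal to $1$ on $B'$.

\begin{definition}
A \textbf{step chart} for $f$ is a chart $Q = B \times [-2,2]^\ell$ of $Y$, together with an identification of $P := f^{-1}(Q)$ with $B$, in which $f$ is $w_c(\wtd x,t) := (\wtd x,c(t),0)$ for some step $c$. Its \textbf{left face} is $\{t=-3\} \subset P$.

Let $\SK$ be the compact set consisting of the zero jets over $B$ and the lifts of the maps $(1-s\beta) \cdot w_c$, $s \in [0,1]$. The chart is \textbf{loose} for $U$ if $P \times \SK \subset U$.
\end{definition}

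In a family of charts the step $c$ is fixed. Loose charts are produced by flattening. Indeed, a step chart for a horizontal map $w$ that is compatible with the fibres yields a step chart for $\eta \cdot w$, whose set $\SK$ tends to the zero section as $\eta \to 0$. The latter chart is loose for small $\eta$ if $U$ contains all pairs formed by a point of $P$ and a zero jet over the base of the chart.

\begin{lemma}\label{lem:multiply}
Let $Q$ be loose for $U$ and let $m$ be an integer. There is an isotopy, supported in $\Int Q$ and solving $U$ over $P$, after which $\Int Q$ contains $m$ disjoint loose charts. The same holds for families.
\end{lemma}
\begin{proof}
Apply the isotopy $(1-s\beta) \cdot w_c$, $s \in [0,1-\eta]$, which we call \textbf{squeezing}. The result is $\eta \cdot w_c$ over $B'$. Since $n \geq 2$, we can choose $m$ disjoint cubes in the $\wtd x$ variables. They define step charts for $w_c$ over $B'$, and these become loose for small $\eta$.
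\end{proof}

\subsection{Fingers}\label{ssec:finger}

Let $Q$ be loose for $U$. Let $D \subset X \setminus P$ be a closed ball without cusps, with a chart of $Y$ over $\Op(D)$ in which $f$ is the zero section. Let $\gamma$ be an embedded arc without cusps, from the centre of the left face of $P$ to $\partial D$, whose interior avoids $P \cup D$.

Let $\Omega$ be the union of $P$ with a thin neighbourhood of $\gamma \cup D$. After possibly changing the sign of $y_1$ over $D$, the two charts extend to a single chart with base $\Omega$, in which $f$ is the zero section outside $P$. Extend $x_n$ from $P$ to a function $\varrho_0$ on $\Omega$ that is less than $-2$ outside $P$. Set
\[ \Omega_0 := \big((-1,1)^{n-1} \times [-3,2)\big) \cup (\Omega \setminus P). \]

Let $V \subset \Int D$ be a finite union of disjoint closed balls. Join each of them to $\{\varrho_0 \geq 0\}$ by a thin tube in $\Omega_0$, following disjoint arcs of our choice. The resulting domain is the image of $\{\varrho_0 \geq 0\}$ under a compactly supported diffeotopy $\chi_s$ of $\Omega_0$. We call $\varrho := \varrho_0 \circ \chi_1^{-1}$ a \textbf{finger function} for $V$. By uniqueness of collars, we can make $\varrho$ agree with any given defining function of $V$ near discs in $\partial V$ that avoid the tubes.

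\begin{lemma}\label{lem:finger}
Let $\lambda>0$ be small, and let $\eta>0$ be small in terms of $\lambda$. There is an isotopy $f_s$ of $f$, supported in a prescribed neighbourhood of $Q \cup f(\gamma \cup D)$, such that:
\begin{itemize}
\item $f_s$ solves $U$ over $P$. Outside $P$, $j^rf_s$ is as close to $j^rf$ as we wish.
\item The part of $f_1(X)$ that lies over $D$ in the chart is $\eta \cdot w[\varrho/\lambda]$.
\end{itemize}
\end{lemma}
\begin{proof}
After squeezing, $f=\eta \cdot w$ over $B' \cup \Omega_0$, where $w$ is $w_c$ extended by the zero section. We deform $w$ in two stages. First we isotope it, inside $P$, to
\[ (\wtd x,t) \mapsto \big(\wtd x,\; \mu\,c_1(t/\mu),\; c_2(t/\mu)\big). \]
Here $\mu=\mu(\wtd x) \in (0,1]$ equals $\lambda$ on $[-1,1]^{n-1}$, and equals $1$ outside a compact subset of $(-2,2)^{n-1}$. Over $\Omega_0$ the result is $w[\varrho_0/\lambda]$, and its base map is $O(\lambda)$-close to the identity. Then we conjugate by $\chi_s$, acting on the domain and on the base. The base maps remain $O(\lambda)$-close to the identity over $\Omega_0$, and the image ends at $w[\varrho/\lambda]$. Now multiply by $\eta$ and apply Subsection \ref{ssec:flat}.
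\end{proof}

\subsection{Sliding}

The next lemma lets us lift the part of a hypersurface that lies beyond a step, and pull it back over the rest.

\begin{lemma}\label{lem:slide}
Let $W$ be a horizontal cuspidal hypersurface in $H \times \R \times \R$, with coordinates $(\wtd x,x,y)$ and fibre coordinate $y$. Let $\tau$ be a bounded smooth function, and $M>0$ a constant, such that:
\begin{itemize}
\item $M\partial_y\tau - \partial_x\tau \geq 0$ everywhere, and $\partial_y\tau=0$ near the cusps.
\item On each regular sheet of $W$, seen as a graph, $\tau$ is non-increasing in $x$.
\end{itemize}
Then $\Xi_s(\wtd x,x,y) := (\wtd x,\,x-s\tau,\,y+sM\tau)$ is a diffeotopy, and each $\Xi_s(W)$ is horizontal.
\end{lemma}
\begin{proof}
The map $\Xi_s$ preserves each line with direction $(0,-1,M)$. Along such a line it has derivative at least $1$ and bounded displacement. Near the cusps it preserves the fibres. On a regular sheet, $x-s\tau$ has positive derivative in $x$.
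\end{proof}

Our functions $\tau$ are built from \textbf{barriers}. Suppose that a horizontal curve meets the graph of $\Gamma$ exactly once, transversely, passing from below to above while running backwards. Let $\kappa_0$ rise monotonically from $0$ to $1$ in a very short interval around $0$, and set $\kappa := \kappa_0(y-\Gamma(x))$. Then $\kappa$ is locally constant near the curve, except along a short backward arc, where it is non-increasing in $x$. It satisfies the hypotheses of the lemma for every $M > \max|\Gamma'|$.

\subsection{Crossing cusps}

Fingers cannot cross the cusp locus, but loose charts can.

\begin{proposition}\label{prop:crossing}
Let $Q$ be loose for $U$. Let $\gamma$ be an embedded arc from the centre of the left face of $P$ to a regular point. Suppose that $\gamma$ is otherwise disjoint from $P$, that it is transverse to $\Sigma(f)$, and that $f$ solves $U$ along it.

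Then there is an isotopy that is supported in a prescribed neighbourhood of $Q \cup f(\gamma)$, is stationary near the end of $\gamma$, and solves $U$ on its support. At the end, this neighbourhood contains a loose chart whose left face is joined to the end of $\gamma$ by an arc without cusps, lying in the neighbourhood and outside the chart.
\end{proposition}
\begin{proof}
By induction, it suffices to move the chart past the first cusp on $\gamma$, working near $Q$ and the part of $\gamma$ up to that cusp. Use the coordinates \eqref{eq:cusp}. We may assume that $\gamma$ is locally $\{\wtd x=0\}$ and arrives along the upper branch $t>0$.

\emph{Rescaling.} The change of coordinates $(x,y) \mapsto (x/a,\,y/a^{r+1/2})$ preserves the model. Jets of bounded size in the new coordinates have size $O(a^{1/2})$ in the old ones. Taking $a$ small, we may thus assume that the chart is defined over $[-20,20]^n$, and that $U$ contains every pair formed by a point of the model and a jet in the chart of size less than a constant of our choice.

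\emph{Bringing in a finger.} Let $D$ be the part of the upper branch over $[-3,3]^{n-1} \times [1/2,15]$, with the chart obtained by subtracting $x_n^{r+1/2}$ from $y_1$. Let $V=[-2,2]^{n-1} \times [1,2]$. Round the corners of both. Choose a finger function whose tube avoids $R := [-1,1]^{n-1} \times (-\infty,12]$, and that equals $x_n-1$ and $2-x_n$ near the two faces of $V$ in $R$. Apply Lemma \ref{lem:finger}. Over $R$, the result is the product of $[-1,1]^{n-1}$ with a curve $C$ in the $(x_n,y_1)$-plane. This curve is the cusp, with two tiny steps on its upper branch near $x_n=1$ and $x_n=2$. As $x_n$ increases, one of these steps goes up and the other goes down.

Next multiply by $1-s\beta'$, $s \in [0,1-\eta']$, where $\beta'$ is a fixed cut-off supported in $(-20,20)^n$ and equal to $1$ on $[-13,13]^n$. The jets remain bounded by a constant that depends only on $n$ and $r$, so we keep solving $U$. The embedding is now flattened by the factor $\eta'$ over $[-13,13]^n$. Any horizontal isotopy of $C$ supported over $(-13,12)$ can be applied over $[-1/2,1/2]^{n-1}$, cutting it off in $\wtd x$. By Subsection \ref{ssec:flat}, it remains to find such an isotopy, fixed on the lower branch, that produces a step beginning on the lower branch.

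\emph{The planar isotopy.} Write $(x,y)$ for $(x_n,y_1)$. Take a barrier $\Gamma$ that follows the middle level of the ascending step. To the left of that step, $\Gamma$ runs above $C$. To its right, $\Gamma$ runs between the two branches. Let $a(x)$ be non-increasing, equal to $5$ for $x \leq 9$ and to $0$ for $x \geq 11$. Apply Lemma \ref{lem:slide} with $\tau=a(x)\kappa$ and $M$ large.

The part of $C$ below $\Gamma$ does not move. The short backward arc, located at $x \leq 5/2$, is stretched by the vector $(-5,5M)$. Over $[-1,3]$, the stretched arc has height at most $\frac72 M+O(1)$. The part of $C$ beyond it has height at least $5M-O(1)$ there, because points with $x \geq 9$ stay over $x \geq 4$. Hence the rectangle $[-1,3] \times [-4M,4M]$ meets the new curve in a single arc. This arc enters on the right along the lower branch, and leaves on the left along the stretched arc.

Finally, take a function that vanishes for $x \geq 1/2$, and is decreasing with values in $(0,1]$ for $x<1/2$. Its graph meets our arc exactly once, on the upper branch near the cusp. There the arc runs to the right, which is backwards. So the arc is a step, up to a change of coordinates. It defines a chart that is loose for small $\eta'$, and $\gamma$ continues from its left face along the lower branch.
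\end{proof}

\section{Interpolating using a single step}\label{sec:staircase}

In \cite{dPT}, two sections are interpolated with the help of a multi-valued function that rises from $0$ to $1$ and has small derivatives. That function is a stack of many spherical zig-zags. We now obtain the same effect by an isotopy of one finger. The idea is that two large discs cover the sphere, so sliding along one and then along the other has the effect of a whole spherical zig-zag.

\subsection{The staircase}

\begin{proposition}\label{prop:staircase}
Let $D' \subset \Int D$ be concentric closed balls in $\R^n$ and let $\delta>0$. There is a finite union $V \subset \Int D$ of disjoint balls with the following property. For a suitable finger function $\varrho$ for $V$ and all small $\lambda$, the hypersurface $w[\varrho/\lambda]$ is horizontally isotopic, with support over $\Int D$, to a hypersurface $W_1$ for which there is a smooth function $\Lambda: D \times \R \to [0,1]$ satisfying:
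\begin{itemize}
\item[(i)] $\partial_y\Lambda \geq 0$, and $\Lambda=0$ near $\partial D \times \R$.
\item[(ii)] $\Lambda=1$ near the part of $W_1$ over $D'$.
\item[(iii)] Near each point of $W_1$, $\Lambda$ is a function of $x$ alone, whose derivatives of orders $1,\dots,r$ are smaller than $\delta$.
\end{itemize}
\end{proposition}

We divide the proof into three parts.

\subsubsection{The walls}

Write the non-zero points of $D$ as $e^{-\zeta}\theta$, with $\theta \in \NS^{n-1}$. Up to a radial diffeomorphism, $D=\{\zeta \geq -2\}$ and $D'=\{\zeta \geq 2\}$. Fix closed discs $\Theta_\pm \subset \NS^{n-1}$ and functions $\alpha_\pm \geq 0$, supported in their interiors, with $\alpha_++\alpha_-=1$. Let $N$ be a large integer. The \textbf{walls} are the $2N$ discs
\[ \Theta_+ \times \{j-0.02\}, \qquad \Theta_- \times \{j-0.01\}, \qquad j=1,\dots,N. \]
We denote them by $\Theta_i \times \{\zeta_i\}$, and let $\alpha_i$ be the corresponding function $\alpha_\pm$.

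Let $V$ consist of one thin ball for each wall, lying in $\{\zeta \geq \zeta_i\}$ and containing the wall in its boundary. We require $\varrho=\zeta-\zeta_i$ on $\Theta_i \times [\zeta_i-2d,\zeta_i+2d]$, for some $d<0.001$, and we take $\lambda<d$. About the rest of $W := w[\varrho/\lambda]$ we only use that it is horizontal and lies in $\{|y|<2\}$.

\subsubsection{Sliding along the walls}

Let $\Gamma_i(\zeta)$ be non-increasing, equal to $3$ for $\zeta \leq \zeta_i-2d$, to $1/2$ for $|\zeta-\zeta_i| \leq d$, and to $-3$ for $\zeta \geq \zeta_i+2d$. Over $\Theta_i$, its graph meets $W$ only at the backward crossing of the step at the $i$-th wall. Let $\kappa_i$ be the function associated to this barrier. Then
\[ \tau := \textstyle\sum_i \alpha_i(\theta)\,\kappa_i(\zeta,y) \]
satisfies the hypotheses of Lemma \ref{lem:slide} for large $M \geq 200$. Along $W$, it vanishes for $\zeta \leq 0$ and equals $N$ for $\zeta \geq N$. For $j=0,\dots,N-1$ we have
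\begin{equation}\label{eq:tau}
\tau=j \ \text{ if } j \leq \zeta \leq j+0.95, \qquad j \leq \tau \leq j+1 \ \text{ if } j+0.95 \leq \zeta \leq j+1.
\end{equation}
Near the centre of $D$, $\Xi_s$ acts on $W$ as a dilation of the base followed by a vertical translation, so it extends smoothly. By \eqref{eq:tau}, the points that move stay over $\{\zeta \geq -0.05\}$. We set $W_1 := \Xi_1(W)$.

On the target of $\Xi_1$ we use the radial coordinate $\zeta'$ and the rescaled height $a=y/M$. The image of a point of $W$ satisfies
\[ \zeta'=\zeta-\tau, \qquad |a-\tau| < 0.01. \]

\subsubsection{The function $\Lambda$}

Fix smooth monotone functions $b$, $\omega_-$ and $\omega_+$ that rise from $0$ to $1$ over the intervals $[0.4,0.6]$, $[-0.2,-0.1]$ and $[0.1,0.2]$, respectively. For $j=0,\dots,N-1$ set
\[ \Lambda_j := \omega_-(a-j)\,b(\zeta') + \omega_+(a-j)\,\big(1-b(\zeta')\big). \]
This is non-decreasing in $a$ and smooth over the centre. We evaluate it near the image of a point of $W$ with radial coordinate $\zeta$.
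\begin{itemize}
\item Suppose $j \leq \zeta \leq j+0.95$. Then $\tau=j$, so $\Lambda_j=b(\zeta')$.
\item Suppose $\zeta \leq j$. Then $\tau \leq j$, so $\omega_+=0$. Either $\omega_-$ vanishes nearby, or $\tau \geq j-0.21$. In the second case $\zeta' \leq 0.21$ and $b=0$. Thus $\Lambda_j=0$.
\item Suppose $\zeta \geq j+0.95$. Then $\tau \geq j$, so $\omega_-=1$. Either $\omega_+=1$ nearby, or $\tau \leq j+0.21$. In the second case $\zeta' \geq 0.74$ and $b=1$. Thus $\Lambda_j=1$.
\end{itemize}
Near each point of $W_1$, the average $\frac1N\sum_j\Lambda_j$ is therefore either constant or equal to $(j+b(\zeta'))/N$ for some $j$. This gives (iii), if $N$ was chosen large in terms of $\delta$.

By \eqref{eq:tau}, points with $\zeta' \geq 2$ come from points with $\zeta \geq N$, where the average is $1$. Points with $\zeta' \leq -1$ come from points with $\zeta \leq 0$, where it is $0$. We obtain $\Lambda$ by multiplying the average by a function of $\zeta'$ that vanishes near $-2$ and equals $1$ on $[-1,\infty)$. \hfill$\Box$

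\subsection{Filling a cell}

Fix a cuspidal embedding $f$, a family of relations $(U_k)_{k \in K}$ and a closed set $K_0 \subset K$.

\begin{definition}\label{def:cell}
A \textbf{cell} consists of concentric closed balls $D' \subset \Int D \subset X \setminus \Sigma(f)$, a chart $T=D \times \D^\ell_R$ that meets $f(X)$ exactly in its zero section $f(D)$, and two families of maps $g_k^\pm: D \to \Int \D^\ell_R$. These must vanish for $k \in \Op(K_0)$ and satisfy:
\begin{itemize}
\item[(C1)] The first component of $\pm g_k^\pm$ is non-negative.
\item[(C2)] $(p,\,a\,j^rg_k^\pm(x)) \in U_k$ for all $p,x \in D$ and $a \in [0,1]$, provided that $a=1$ or $x \notin \Int D'$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:cell}
Suppose that $f$ has a chart $Q$, disjoint from $T$, that is loose for every $U_k$. Suppose that its left face is joined to $\partial D$ by an arc $\gamma$ as in Subsection \ref{ssec:finger}, along which $f$ solves every $U_k$.

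Then there is an isotopy $f_{k,s}$ of $f$, supported in an arbitrarily small neighbourhood $O$ of $Q \cup f(\gamma) \cup T$, such that $f_{k,1}$ solves $U_k$ over $f^{-1}(O)$. For $k \in \Op(K_0)$, so do all the $f_{k,s}$.
\end{proposition}
\begin{proof}
Fix the sign of $y_1$ over $D$ as in Subsection \ref{ssec:finger}. Let $g_k$ be the family $g_k^\pm$ whose first component is then non-negative. By compactness, (C2) persists if we move $p$ slightly and perturb the jet slightly. Choose $\delta$ accordingly, and take $V$ and $\varrho$ from Proposition \ref{prop:staircase}.

Apply Lemma \ref{lem:finger} with the relation $\bigcap_k U_k$. Follow it by the isotopy of Proposition \ref{prop:staircase}, multiplied by $\eta$. Over $D$ we now have $\eta \cdot W_1$. Lastly, apply to this piece the maps
\[ (x,y) \mapsto \big(x,\; y + s\,\Lambda(x,y_1/\eta)\,g_k(x)\big), \qquad s \in [0,1]. \]
By (i) and (C1), the new $y_1$ is a function of $(x,y_1)$ with positive derivative in $y_1$. The other components are translated by functions of $(x,y_1)$. So these maps are fibre-preserving diffeomorphisms, equal to the identity near $\partial D$. They keep $\eta \cdot W_1$ inside $T$ if $\eta$ is small.

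Let $(\varphi,h)$ parametrise $W_1$. The final map over $D$ is
\[ \big(\varphi,\; \eta h\,e_1 + \Lambda(\varphi,h)\,g_k(\varphi)\big). \]
By (iii), its $r$-jet at $p$ differs from $a\,j^rg_k(x)$ by $O(\delta)+O(\eta)$, where $x=\varphi(p)$ and $a=\Lambda(\varphi(p),h(p))$. The constant in $O(\delta)$ depends only on the family $g_k$. By (ii), $a=1$ if $x \in D'$. For small $\lambda$, the point $p$ is close to $D$. Hence (C2) shows that we solve $U_k$ at $p$, once $\eta$ is small.

The remaining points of $f^{-1}(O)$ lie outside $D'$, where $f$ is a solution, and Lemma \ref{lem:finger} applies to them. If $g_k=0$, then (C2) says that $U_k$ contains all pairs of a point of $D$ and a zero jet over $D$. The whole isotopy then consists of solutions, by Subsection \ref{ssec:flat}.
\end{proof}

\section{The $h$-principle for loose cuspidal embeddings}\label{sec:hPrinciple}

\subsection{The statement}

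\begin{theorem}\label{thm:loose}
Suppose $n \geq 2$. Let $(f_k)_{k \in K}$ be a family of cuspidal embeddings, with a family of charts $(P_k,Q_k)$ that are loose for relations $U_k$. Let $K_0 \subset K$ be closed. Let $A \subset X$ be a closed set with connected complement, disjoint from the $P_k$ and from the cusps.

Suppose we are given $r$-jet homotopies $F_{k,s}$ of $f_k$ such that $F_{k,1}$ lies in $U_k$. Suppose that they are stationary near $A$, near $P_k$, and for $k \in \Op(K_0)$. Then $(f_k)$ is isotopic to a family of solutions, by an isotopy that is stationary near $A$ and for $k \in \Op(K_0)$.
\end{theorem}

We first treat the case in which the formal data is graphical.

\begin{proposition}\label{prop:graphical}
Suppose $n \geq 2$, let $K$ be a cube, and let $K_0 \subset K$ be closed. Let $f$ have a chart $(P,Q)$ that is loose for all $U_k$. Let $Z \subset Y \setminus Q$ be closed, with $X \setminus f^{-1}(Z)$ connected. Let $G_k$ be formal lifts of $f$ that lie in $U_k$, and agree with $j^rf$ near $P \cup f^{-1}(Z)$ and for $k \in \Op(K_0)$. Suppose that there is a family of rank $\ell$ subbundles $\nu_k \subset f^*TY$, transverse to the planes of both $j^rf$ and $G_k$.

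Then the constant family $f$ is isotopic to a family of solutions, by an isotopy that is supported in $Y \setminus Z$ and stationary for $k \in \Op(K_0)$.
\end{proposition}

\subsection{Proof of the graphical case}

Let $L \subset X$ be the closure of the set where some $G_k$ differs from $j^rf$. The two reduction steps take place near $f(L)$, and thus away from $Q \cup Z$.

\subsubsection{Reduction near the cusps}

There is an $n$-dimensional submanifold $M \subset Y$ that contains $f(\Sigma)$, $\Sigma=\Sigma(f)$, and has the same $r$-jet as $f$ along it. Locally, take $\{y=0\}$ in \eqref{eq:cusp}. Globally, view the local pieces as sections over some submanifold tangent to $f$ along $\Sigma$, and average them with a partition of unity.

Choose a family of thin tubular neighbourhoods of $M$ whose fibres are tangent to $\nu_k$ along $f(\Sigma)$. Near $\Sigma$ these fibres are transverse to $j^rf$ and $G_k$, so we may assume that $\nu_k$ is tangent to them there. Along $f(\Sigma)$, $G_k$ is a formal section of the normal bundle of $M$ with zero $0$-jet. It vanishes outside $L$ and for $k \in \Op(K_0)$. Extend it to $M$ and apply Theorem \ref{thm:HA} with $\Pi=f(\Sigma)$.

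We apply the diffeotopy \eqref{eq:Psi} to the part of $f$ near $\Sigma$, and call the result $f_k'$. It is arbitrarily $C^0$-close to $f$. It is transverse to the fibres, since $\Psi_{k,s}$ preserves them. Along $\Sigma$, the jet $j^rf_k'$ equals $j^ru_k \circ \rho_{k,1}$, so it is arbitrarily close to $G_k$.

Lemma \ref{lem:glue} now yields formal lifts of $f_k'$ that agree with $j^rf'_k$ near $\Sigma$. They are close to $G_k$, so they lie in $U_k$ and are transverse to the fibres. After trivialising $f_k'$, we are back in the situation of the proposition, but now $L$ contains no cusps.

\subsubsection{Reduction to cells}

Let $C$ be a small neighbourhood of $L$ and let $E \to C$ be the normal bundle of $f$. Fix a tubular neighbourhood $\{|y| \leq 2R\} \subset E$ that meets $f(X)$ only in the zero section. Each $\nu_k$ is the graph of a bundle map $b_k: E \to TC$. Cut off a horizontal lift of the vector field $(x,y) \mapsto b_k(x)y$. Its time-one flow fixes $f(X)$ pointwise and takes $E$ to $\nu_k$ near $L$. Changing the trivialisation by these maps, we may regard $G_k$ as a section $\sigma_k$ of $J^r(E)$, with zero $0$-jet and support in $L$.

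Fix a norm on $J^r(E)$ that dominates the norm of the $0$-jet. There is $\eps_0>0$ such that $(p,z) \in U_k$ whenever $z$ lies over a point $x$ near $L$ with $d(p,x)<\eps_0$ and $|z-\sigma_k(x)|<\eps_0$. Cover a neighbourhood of $L$ by finitely many open sets with orthonormal frames $(e_1,\dots,e_\ell)$ of $E$, and let $C_0 \geq 1$ bound all the $|j^re_1|$. Choose $\eps>0$ smaller than $\eps_0/(5C_0)$ and $R/6$, and small compared to the neighbourhoods above.

Triangulate $X$ finely, and consider the top-dimensional simplices $\Delta$ that meet the $\eps$-neighbourhood of $L$. We may assume that each of them has a neighbourhood $\Delta^+$, of diameter less than $\eps$, that carries one of the frames. We may also assume that the Taylor polynomials $s_k$ given by $\sigma_k$ at a point of $\Delta$ satisfy $|j^rs_k-\sigma_k|<\eps$ over $\Delta^+$.

Apply Theorem \ref{thm:HA} to the union of the boundaries of these simplices. Take the accuracy to be less than $\eps$, and so small that $\rho_{k,1}(\Delta) \subset \Delta^+$ and $\langle \mathsf Pe_1,e_1\rangle \geq 1/2$. Cut off $\Psi_{k,s}$ to a diffeotopy of $Y$, without changing it on $\{|y| \leq R\}$, and replace $f$ by $\Psi_{k,1} \circ f$. This family solves $U_k$ away from the simplices and near their boundaries. We can therefore choose balls $D' \subset \Int D \subset \Int\Delta$, independent of $k$, such that
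\[ |j^ru_k-\sigma_k|<\eps \quad \text{over } \rho_{k,1}(\Delta \setminus \Int D'). \]

Let $\theta: K \to [0,1]$ vanish near $K_0$ and equal $1$ whenever $\sigma_k$ or $u_k$ is non-zero. Define sections $g_k^\pm$ over $D$ by asking that $\Psi_{k,1}$ takes them to $s_k \pm 4\eps\theta(k)e_1$. Since $|s_k-u_k| \leq 2\eps\theta(k)$, we have
\[ |g_k^\pm| \leq 6\eps<R, \qquad \pm\langle g_k^\pm,e_1\rangle \geq 2\eps\theta(k)-|s_k-u_k| \geq 0. \]
Moreover, $\Psi_{k,1}$ takes $a\,g_k^\pm$ to the section
\[ (1-a)u_k + a\,s_k \pm 4a\eps\theta(k)e_1. \]
Its $r$-jet is $\eps_0$-close to $\sigma_k$ if $a=1$, and also over $\rho_{k,1}(D \setminus \Int D')$ for any $a \in [0,1]$.

Now trivialise the family using $\Psi_{k,1}$. We have shown that $f$ has finitely many disjoint cells (Definition \ref{def:cell}), away from $Q \cup Z$, and that it solves every $U_k$ outside of them.

\subsubsection{Extension}

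Use Lemma \ref{lem:multiply} to produce one loose chart for each cell. We fill the cells one at a time, keeping the supports away from $Z$, from the other unused charts, and from the other unfilled cells.

Since $n \geq 2$, removing finitely many disjoint balls from $X \setminus f^{-1}(Z)$ leaves it connected. So there is an arc from the left face of the current chart to the boundary of the current cell that avoids all these sets and is transverse to the cusps. Along it, $f$ solves $\bigcap_k U_k$. Proposition \ref{prop:crossing} moves the loose chart past all the cusps on the arc, and Proposition \ref{prop:cell} then fills the cell. We trivialise the resulting family and proceed to the next cell.

In the end we obtain a family of solutions. For $k \in \Op(K_0)$, all the isotopies consist of solutions, so Remark \ref{rem:cutoff} completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:loose}}

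Choose smooth functions $0=s_0 \leq \dots \leq s_J=1$ on $K$, and write $F_k^j := F_{k,s_j(k)}$. We require that $s_j-s_{j-1}$ is supported in the relative interior of a cube $K_j \subset K$. We also require that the planes of $F^{j-1}$ and $F^j$ form angles smaller than $\pi/4$. Lemma \ref{lem:multiply} isotopes $f$ to a family $f^0$ with disjoint loose charts $Q^1,\dots,Q^J$ inside $Q$.

Choose neighbourhoods $\SN^J,\dots,\SN^0$ of the graphs of $F^J,\dots,F^0$, in this order, each sufficiently small compared to the previous one. We may assume that $\SN^J \subset U$, and that $\SN^j \subset U$ over $P$. Set
\[ U^j := \SN^j \cup U|_{\Int P}. \]
Then $f^0$ solves $U^0$, the charts $Q^i$ are loose for every $U^j$, and $U^J \subset U$.

Suppose that $f^{j-1}$ solves $U^{j-1}$ and still has the charts $Q^j,\dots,Q^J$. Outside $\Int P$, its lift is very close to $F^{j-1}$. Now $F^{j-1}=F^j$ over $\partial P \cup A$, for $k \in K_0$, and for $k \notin \Int K_j$. By Lemma \ref{lem:glue}, $f^{j-1}$ has a formal lift $G$ outside $\Int P$ that is close to $F^j$ and agrees with $j^rf^{j-1}$ near these sets. Extend it over $P$ by $j^rf^{j-1}$. Then $G$ lies in $U^j$, and it is transverse to the orthogonal complements of the tangent planes of $f^{j-1}$.

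Trivialise $f^{j-1}$ over $K_j$, making the charts constant and not reparametrising near $A$. Apply Proposition \ref{prop:graphical} with the chart $Q^j$, with $Z=f^{j-1}(A) \cup Q^{j+1} \cup \dots \cup Q^J$, and with the frontier of $K_j$ added to $K_0$. This yields a family $f^j$, defined over all of $K$, that solves $U^j$.

The family $f^J$ solves $U$. For $k \in \Op(K_0)$ the only motion was the one from $f$ to $f^0$, which is through solutions. We conclude with Remark \ref{rem:cutoff}. \hfill$\Box$

\section{Holonomic approximation with one zig-zag}\label{sec:one}

\subsection{The statement}

Theorem \ref{thm:one} is the simplest case of the following result, combined with Lemma \ref{lem:extension}.

\begin{theorem}\label{thm:oneParam}
Suppose $n \geq 2$. Let $(\iota_k)_{k \in K}$ be a family of smooth embeddings $X \to Y$. Let $K_0 \subset K$ and $A \subset X$ be closed, with $X \setminus A$ connected. Suppose that the normal spaces at some point $x_0 \notin A$ form a trivial bundle over $K$. Let $F_{k,u}$ be $r$-jet homotopies of $\iota_k$, stationary near $A$ and for $k \in \Op(K_0)$.

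Then, for every $\eps>0$, there is an isotopy of cuspidal embeddings $f_{k,u}$ such that:
\begin{itemize}
\item $|j^rf_{k,u}-F_{k,u}|_{C^0}<\eps$.
\item $f_{k,0}$ is obtained from $\iota_k$ by inserting one zig-zag, arbitrarily close to $x_0$.
\item The isotopy is stationary near $A$ and for $k \in \Op(K_0)$.
\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis on the normal spaces is used to choose the direction of the zig-zag. It holds if $K$ is contractible or if $\iota_k$ does not depend on $k$. We do not treat families without such a trivialisation, which are allowed in \cite{dPT}.

Any zig-zag can be used in the proof, for instance the one created by the swallowtail move of \cite[Section 8]{dPT}. Running that move, flattened, before the isotopy gives an approximating homotopy that starts at $\iota_k$ and has a single birth. \hfill$\triangle$
\end{remark}

\subsection{Making the formal data stationary at a point}

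To apply Theorem \ref{thm:loose}, we need a place in which to put the loose chart.

\begin{lemma}\label{lem:pin}
Let $F_{k,u}$ be $r$-jet homotopies of a family $f_k$, let $x_0$ be a regular point, and let $\eps>0$. There are diffeotopies $\Theta_{k,u}$ of $Y$, supported in an arbitrarily small ball around $f_k(x_0)$, and $r$-jet homotopies $(H_{k,u,s})_{s \in [0,1]}$ of $\Theta_{k,u} \circ f_k$, such that:
\begin{itemize}
\item $H_{k,u,s}$ is stationary near $x_0$, and $|H_{k,u,1}-F_{k,u}|_{C^0}<\eps$.
\item Away from the ball, $H_{k,u,s}=F_{k,us}$.
\item If $F_{k,\cdot}$ is stationary on $[0,u]$, then $\Theta_{k,u}$ is the identity and $H_{k,u,\cdot}$ is stationary.
\end{itemize}
\end{lemma}
\begin{proof}
The $r$-jets of vector fields vanishing at a point of $Y$ span the tangent spaces of the fibre of $J^r(Y,n)$ over that point. We can thus choose vector fields, vanishing at $f_k(x_0)$ and depending linearly on $\partial_uF_{k,u}(x_0)$, that induce this velocity. Cut them off in a small ball. Their flow $\Theta_{k,u}$ takes $j^rf_k(x_0)$ to $F_{k,u}(x_0)$.

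The homotopy $s \mapsto j^r(\Theta_{k,u} \circ \Theta_{k,us}^{-1}) \circ F_{k,us}$ goes from $j^r(\Theta_{k,u} \circ f_k)$ to $F_{k,u}$, and it is stationary at $x_0$. Transport it to $\Theta_{k,u} \circ f_k$. This changes $F_{k,u}$ very little if the ball is small. A further small modification makes it stationary near $x_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:oneParam}}

At the cost of a small error, assume that $F_{k,u}$ is stationary near $u=0$. Let $U_{k,u}$ be the $\eps$-neighbourhood of its graph, and apply Lemma \ref{lem:pin}. The hypothesis on the normal spaces provides a family of charts around $x_0$ in which $\iota_k$ is the zero section.

In these charts, the pullback of $U_{k,u}$ by $\Theta_{k,u}$ contains the pair formed by $x_0$ and the zero jet at $x_0$. By compactness there is a ball $O$ around $x_0$, on which $H$ is stationary, such that these pullbacks contain all pairs of a point of $O$ and a small jet over $O$. Let $f_{k,0}$ be the result of inserting a zig-zag $\eta \cdot w[\varrho]$ along a round sphere in $O$. For small $\eta$, the family $\Theta_{k,u} \circ f_{k,0}$ solves $U_{k,u}$ over $O$. Polar coordinates give it a family of loose charts.

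We take as formal homotopy $H$ outside $O$, and the stationary homotopy inside. Theorem \ref{thm:loose}, with parameter space $K \times [0,1]$ and relative to $(K \times \{0\}) \cup (K_0 \times [0,1])$, yields $f_{k,u}$. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor:multi}]
The $0$-jet of $\sigma$ is a section $\sigma_0$, and hence an embedding. The fibres of $J^r(Y) \to Y$ are contractible, so there is an $r$-jet homotopy from $j^r\sigma_0$ to $\sigma$. Apply Theorem \ref{thm:one}, and recall that $J^r(Y)$ is open in $J^r(Y,n)$.
\end{proof}

\section{Prescribing the cusp locus}\label{sec:prescribed}

We return to a submanifold $X \subset Y$. In this section, $F$ is a formal lift of the inclusion.

\subsection{Creases}\label{ssec:crease}

Fix a plane curve $(p_1,p_2)$ that equals $(t,0)$ for $|t| \geq 1$ and $(t^{2r+1},1-t^2)$ near $t=0$. We ask that $p_1$ is odd with $p_1'>0$ for $t \neq 0$, and that $p_2$ is even and non-increasing for $t>0$. Given $(S,e)$, insert a small copy of this spike at each point of $S$, in the plane spanned by the normal line of $S$ in $X$ and by $e$. By symmetry, this makes sense even if $S$ is one-sided. The result is $f_{S,e}$, and $G_{S,e}$ is its plane field transported to $X$.

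Up to homotopy, $G_{S,e}$ equals $TX$ away from $S$. Near $S$ it is spanned by $TS$ and $\cos\alpha\,\partial_t+\sin\alpha\,e$, where $\alpha$ grows from $0$ to $\pi$ as $t$ crosses $0$.

\subsection{Two obstructions}

The first one shows that the cusps must become dense in the region where $F \neq j^rX$. This is why $S$ can only be prescribed up to isotopy.

\begin{lemma}\label{lem:dense}
Let $f_i$ be cuspidal embeddings with $j^rf_i \to F$ uniformly. If no $f_i$ has a cusp in the open set $O$, then $F=j^rX$ over $O$.
\end{lemma}
\begin{proof}
Near $p \in O$, choose a chart whose fibres are transverse to $T_pX$ and to the plane of $F(p)$. On a fixed ball around $p$, the base maps of the $f_i$ are eventually local diffeomorphisms, and they converge uniformly to a diffeomorphism. They are thus coverings over a fixed smaller ball, and have inverses there. So $f_i$ contains the graph of a function $u_i$ over that ball, and $j^ru_i$ converges uniformly to $F$. The limit of the $u_i$ has graph $X$ and $r$-jet $F$.
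\end{proof}

Suppose now that $X$ is a two-sided hypersurface, with tubular neighbourhood $X \times \R$. A cuspidal embedding close to the inclusion separates $X \times \R$ into a lower and an upper region. At a cusp, one of the two is a thin wedge. The cusp \textbf{points up} if the wedge belongs to the lower region, and \textbf{points down} otherwise. This is locally constant along the cusp locus, and is preserved by isotopies in $X \times \R$.

\begin{lemma}\label{lem:sides}
If $j^rf$ is sufficiently close to $F$, then either $f$ has no cusps or it has cusps pointing both ways.
\end{lemma}
\begin{proof}
Otherwise, up to reflection, there is a sequence $f_i$ with $j^rf_i \to F$, each of which has cusps, all pointing up.

Fix $x_0 \in X$ and a smooth function $h \geq 0$ vanishing only at $x_0$. Raise the graph of $a-h$, starting from $a \ll 0$, until it first touches $f_i(X)$. Everything below the graph is in the lower region, so the point of contact is not a cusp. Hence $f_i$ is tangent to the graph there. Since $f_i(X)$ meets the vertical line over $x_0$ and its height tends to zero, the points of contact tend to $x_0$. It follows that the plane of $F(x_0)$ is $T_{x_0}X$. As $x_0$ was arbitrary, $f_i$ is horizontal for large $i$.

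Let $E \subset X$ be the non-empty set of those $p$ for which $f_i(p)$ is the lowest point of $f_i(X)$ on its vertical line. At a cusp, the vertical line enters the upper region in both directions, so $E$ contains no cusps. Near the image of a point of $E$, $f_i(X)$ is therefore a graph. The height of the lowest point is then a continuous function on $X$, whose graph $f_i(E)$ is open and closed in $f_i(X)$. Thus $E=X$, and $f_i$ has no cusps. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prescribed}}

Assume (a). For small $\eps$, transporting the planes of the isotopy to $X$ gives the homotopy required in (b). If $\ell=1$ and $e$ extends, then $X$ is two-sided and all the cusps of $f_{S,e}$ point the same way. The same is then true for $f$, contradicting Lemma \ref{lem:sides}.

We now assume (b) and prove (a).

\subsubsection{Finding a step chart}

We first isotope $(S,e)$ so that, in a small box of $X$, $S$ consists of two parallel discs with opposite vectors $e=\pm e_1$. If $\ell \geq 2$, bend $S$ to create the discs and rotate $e$ over one of them. If $\ell=1$, there is an arc that meets $S$ only at its ends, and along which parallel transport takes $e$ to $-e$. Otherwise $e$ would extend over each component of $X \setminus S$, and hence over $X$. Resolving double points, which does not change the class modulo $2$, we may take the arc to be embedded. We then push $S$ along it.

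Bring the two discs to a distance comparable to the size of the spikes. Over the box, $f_{S,e}$ is the product of a disc with a plane curve. This curve is the graph of a continuous function, with a spike pointing up followed by a spike pointing down. By linear interpolation we can make its slope negative between the two tips, and non-negative elsewhere.

The curve is then transverse to all lines of some small negative slope, which we take as fibres. With respect to them, it runs backwards exactly between the tips. A vertical line between the tips is a graph over the new base and meets the curve once. So the curve is a step. We have found a cuspidal embedding $f_0$ with a step chart $(P,Q)$. Both the isotopy from $f_{S,e}$ to $f_0$ and the chart $Q$ are as small as we like.

\subsubsection{Making the chart loose}

By (b), there is an $r$-jet homotopy of $f_0$ that ends at the transport of $F$. Apply Lemma \ref{lem:pin} at the point $x_0=(0,-2) \in P$. We obtain $f_1=\Theta_1 \circ f_0$, with the step chart $\Theta_1(Q)$, and an $r$-jet homotopy $H_s$ of $f_1$. It is stationary near $x_0$, and $H_1$ is as close to $F$ as we like.

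Let $U$ be the $\eps$-neighbourhood of the graph of $F$. It contains $(x_0,j^rf_1(x_0))$. In the step chart, consider the contraction
\[ (x,y) \mapsto \big(x_0+\lambda(x-x_0),\;\eta y\big), \]
together with the corresponding homothety of $P$. These extend to diffeotopies supported near the chart. They define a small isotopy from $f_1$ to some $f_2$, along which the $r$-jet at $x_0$ does not change. If $\lambda$ and $\eta/\lambda^r$ are small, the contracted chart $(P_2,Q_2)$ is loose for $U$.

\subsubsection{Conclusion}

Concatenate the lift of the reversed isotopy with $H_s$, and transport the result to $f_2$. This is an $r$-jet homotopy of $f_2$ that is stationary at $x_0$ and ends in $U$. By Lemma \ref{lem:glue}, we may assume that it ends at $j^rf_2$ over $\Op(P_2)$. There it is a family of loops, parametrised by a ball, and the loop at $x_0$ is constant. We can therefore deform it, with fixed ends, to a homotopy $\wtd F_s$ that is stationary near $P_2$. We may also take it to be stationary near $s=0$.

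Set $U_1=U$. For $u<1$, let $U_u$ be the set of pairs $(p,z)$ such that the base point of $z$ is $\eps$-close to $p$. These form an open family of relations. Apply Theorem \ref{thm:loose} to the constant family $f_2$ over $K=[0,1] \ni u$, with homotopies $\wtd F_{us}$ and $K_0=\{0\}$. The resulting family is an isotopy from $f_2$ to a solution of $U$, through maps $\eps$-close to the inclusion. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor:count}}

Lemma \ref{lem:dense} shows that $m \geq 1$. If $n=1$ and the number of cusps is bounded, we may pass to a subsequence in which the cusps converge to a finite set. The same lemma then gives $F=j^rX$, a contradiction. From now on $n \geq 2$, so $m \leq 2$ by Theorem \ref{thm:one}.

\subsubsection{Lower bounds}

For a two-sided hypersurface, $m \geq 2$ by Lemma \ref{lem:sides}.

Let $X$ be an orientable surface. Suppose that $j^rf$ is close to $F$ and that $\Sigma(f)$ is a single circle. The bundle $T_f$ of tangent planes of $f$ is isomorphic to $TX$. The determinant of $df: TX \to T_f$ vanishes transversely along $\Sigma(f)$, so this circle splits $X$ into two surfaces $X_\pm$. Push forward by $df$ a generic vector field that is non-zero and tangent to $\Sigma(f)$ along it. Counting zeros, the Euler number of $T_f$ is $\pm(\chi(X_+)-\chi(X_-))$. It also equals $\pm(\chi(X_+)+\chi(X_-))$, so one of the $\chi(X_\pm)$ vanishes. But an orientable surface with one boundary circle has odd Euler characteristic. Hence $m \geq 2$.

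\subsubsection{Upper bounds}

In the remaining cases, either $\ell \geq 2$ or $\nu(X)$ is a non-trivial line bundle. The second condition in Theorem \ref{thm:prescribed}(b) is then automatic. It suffices to find a connected $S$ and a section $e$ such that $G_{S,e}$ is homotopic to $TX$.

If $n \geq 3$, let $\Omega$ be a copy of $\NS^1 \times \D^{n-1}$ inside a ball of $X$. If $n=2$, then $X$ is non-orientable and we let $\Omega$ be a M\"obius band. In both cases $S=\partial\Omega$ is connected.

We claim that there are a line field $\mathcal L \subset TX|_\Omega$, normal to $S$, and an injective bundle map $I: \mathcal L \to \nu(X)$. Since $\chi(\Omega)=0$, the inward normal extends to a nowhere vanishing vector field on $\Omega$. If $\nu(X)|_\Omega$ has a nowhere vanishing section, this proves the claim. Otherwise, $\Omega$ is a M\"obius band and $\nu(X)|_\Omega$ is its non-trivial line bundle. We then let $\mathcal L$ be tangent to the fibres of the band.

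Let $e$ be the image of the inward normal under $I$, and extend $\mathcal L$ and $I$ slightly beyond $\Omega$. Up to homotopy,
\[ G_{S,e} = \mathcal L^\perp \oplus \{\cos\alpha\; v+\sin\alpha\; I(v) \mid v \in \mathcal L\}, \]
where $\alpha$ equals $\pi$ in the interior of $\Omega$, away from $S$, and decreases to $0$ across $S$. Scaling $\alpha$ down to zero gives a homotopy to $TX$. By Theorem \ref{thm:prescribed}, $m=1$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AG} D. \'Alvarez-Gavela. The simplification of singularities of Lagrangian and Legendrian fronts. \emph{Invent. Math.} 214 (2018). arXiv:1605.07259.

\bibitem{dPT} \'A. del Pino and L. Toussaint. Wrinkling $h$-principles for integral submanifolds of jet spaces. arXiv:2112.14720.

\bibitem{El70} Y. Eliashberg. On singularities of folding type. \emph{Math. USSR-Izv.} 4 (1970).

\bibitem{EM02} Y. Eliashberg and N. Mishachev. \emph{Introduction to the $h$-principle}. Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

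\bibitem{EM09} Y. Eliashberg and N. Mishachev. Wrinkled embeddings. \emph{Contemp. Math.} 498 (2009). arXiv:1108.1265.

\bibitem{EM12} Y. Eliashberg and N. Mishachev. Topology of spaces of $S$-immersions. arXiv:1108.1270.

\bibitem{En} M. Entov. Surgery on Lagrangian and Legendrian singularities. \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem{Mur} E. Murphy. Loose Legendrian embeddings in high dimensional contact manifolds. arXiv:1201.2245.

\bibitem{Nak} L. Nakamura. Small energy isotopies of loose Legendrian submanifolds. arXiv:2105.05970.

\bibitem{Sp} D. Spring. Directed embeddings of closed manifolds. \emph{Commun. Contemp. Math.} 7 (2005).

\end{thebibliography}

\end{document}
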